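\documentclass[10pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[shortlabels]{enumitem}

\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\DIV}{div}
\DeclareMathOperator{\supp}{supp}
\newcommand{\ext}{\mathrm{ext}_*}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\BD}{\mathcal{BD}}
\newcommand{\DM}{\mathcal{BDM}}
\newcommand{\HH}{\mathcal H}
\newcommand{\dd}{\,\mathrm d}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{A short proof of the rough divergence theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
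Ruf characterized the open sets of finite measure on which all bounded
divergence-measure fields obey a divergence theorem whose surface term is
continuous in the uniform norm. We give a short, self-contained proof of all
seven equivalent conditions, including the sharp gradient bound. The
Hahn--Banach distance formula replaces the theory of functions of bounded
fluctuation, and Mazur's lemma replaces the covering of the boundary points of
density zero. Neither the reduced boundary nor the Besicovitch covering theorem
is used.
\end{abstract}

\maketitle

\section{Introduction}

A vector field on an open set $U\subset\R^m$ can send flux into a crack of $U$,
although the perimeter of $U$ ignores cracks. Finite perimeter therefore does
not suffice to bound the total divergence of a field by its uniform norm. Ruf
\cite[Thm.~4.4]{Ru} showed that the right condition is
\begin{equation}\label{eq:cond}
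	\HH^{m-1}(\p U\setminus\ext U)<\infty,
\end{equation}
where $\ext U$ is the set of points at which $U$ has density zero. This note
gives a simpler proof of his result. The full statement is
Theorem~\ref{thm:main}; its core reads as follows.

\begin{theorem}[Ruf]
For an open set $U\subset\R^m$ of finite measure, each of these properties
implies the other two:
\begin{enumerate}[(i)]
	\item The map $u\mapsto\DIV u(U)$ is continuous in the uniform norm on the
	bounded fields whose divergence is a finite measure on $U$;
	\item $U$ satisfies \eqref{eq:cond};
	\item $\chi_U$ is an $L^1$-limit of test functions on $U$, or of indicators
	of smooth sets $V\subset\subset U$, whose total variations stay bounded.
\end{enumerate}
\end{theorem}

\emph{Strategy of proof.} The argument revolves around cut-off functions, that
is, test functions on $U$ equal to one on a given compact set. One application
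of the Hahn--Banach theorem shows that the norm of the map in (i) is the best
uniform bound for the total variation of such functions.

To build a cut-off function from \eqref{eq:cond}, cover $\p U\setminus\ext U$
by small balls. What remains of the complement of $U$ is a closed set, on which
the mollifications of $\chi_U$ tend to zero at every point. By Mazur's lemma,
some convex combination of them is \emph{uniformly} small there, and convex
combinations do not increase the bound on the variation. It remains to remove
finitely many of the balls and to truncate. For the converse, we pass to level
sets and use the Poincar\'e inequality and the Vitali covering lemma.

\medskip
\emph{Relation to earlier results.} Condition \eqref{eq:cond} is due to Chen,
Li and Torres \cite[Thm.~3.1]{CLT}, who proved that it characterizes the
bounded sets that can be approximated from inside with bounded perimeter. Their
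construction is the shortest earlier one known to us. It treats the boundary
points of density zero by the Gauss--Green formula on $U\cap B_r(x)$, the
relative isoperimetric inequality and the Besicovitch theorem, and it quotes
the De Giorgi--Federer structure theory and Federer's criterion for finite
perimeter. Gui, Hu and Li \cite[Thm.~1.6]{GHL} sharpened it, building on
Schmidt \cite{Sc}. Surface functionals for domains with inner boundaries were
studied by Sch\"onherr and Schuricht \cite{SS}.

The proof in \cite{Ru} takes its geometric part from \cite{CLT,GHL} and adds a
reduction to bounded sets. Its analytic part uses approximation by nets in a
bidual, infimal convolutions, a generalized Goldstine theorem, smoothing of
divergence-measure fields, and a comparison of two seminorms. Here,
Theorem~\ref{thm:dual} replaces that analytic part, while
Proposition~\ref{prop:suff} replaces both the covering construction and the
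reduction to bounded sets. No result of \cite{CLT,GHL,Ru} is assumed.

Several ideas are borrowed. Theorem~\ref{thm:dual} is a max-flow min-cut
identity in the spirit of Strang \cite{St} and Nozawa \cite{No}, and the
annihilator relation in its proof also underlies \cite[Thm.~3.7]{Ru}.
Lemma~\ref{lem:box} is the usual argument for Gustin's boxing inequality
\cite{Gu}, and Proposition~\ref{prop:nec} is a variant of the first half of the
proof of \cite[Thm.~3.1]{CLT}. The cover of $\p U\setminus\ext U$ by balls also
comes from there. Chen, Torres and Ziemer \cite[Thm.~8.2]{CTZ} obtained inner
approximations from mollifications under a uniform density hypothesis. Trading
pointwise for uniform convergence by Mazur's lemma is a classical device, but
we have not seen it used for this problem. The appendix adapts two steps of
Federer's theory as presented in \cite[\S5.8, \S5.11]{EG}.

\medskip
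\emph{Structure of the paper.} Section~\ref{sec:not}: Conventions and tools.
Section~\ref{sec:dual}: The surface functional; duality between fields and
cut-off functions. Section~\ref{sec:main}: The geometric implications and the
main theorem. Appendix: A direct proof of the one consequence of Federer's
theory that is needed.

\section{Notation and preliminaries}\label{sec:not}

Throughout, $m\ge1$ and $U\subset\R^m$ is a nonempty open set of Lebesgue
measure $|U|<\infty$. The letter $C$ stands for positive constants that depend
only on $m$. Balls are open, and $\omega_k$ is the volume of the unit ball of
$\R^k$. We write $C_0(X)$ for the uniform closure of $C_c(X)$. As in \cite{Ru},
$\DM(U)$ consists of the fields $u\in L^\infty(U;\R^m)$ whose distributional
divergence is a finite signed measure on $U$, and $\BD(U)$ is its closure in
$L^\infty(U;\R^m)$.

For a measurable set $E$, the ratio
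$\theta_E(x,r)\coloneqq|E\cap B_r(x)|/|B_r(x)|$ is continuous in $(x,r)$. We
put
\begin{align*}
	\ext U&\coloneqq\{x\in\R^m\colon\theta_U(x,r)\to0\text{ as }r\to0\},\\
	S&\coloneqq\p U\setminus\ext U,\\
	I&\coloneqq\{x\in\p U\colon\theta_U(x,r)\ge\tfrac12
	\text{ for all sufficiently small }r\}\subset S.
\end{align*}
Thus $\R^m$ is the disjoint union of $U$, $S$ and $\ext U$.

By the definition of Hausdorff measure, for each $\delta>0$ any set
$X\subset\R^m$ has an at most countable cover by balls $B_{r_i}(x_i)$ with
\begin{equation}\label{eq:cover}
	x_i\in X,\qquad r_i<\delta,\qquad
	\sum\nolimits_i r_i^{m-1}\le C\,\HH^{m-1}(X)+\delta.
\end{equation}
For $0<\e\le\frac14$, we fix a smooth truncation $\tau_\e\colon\R\to[0,1]$ with
$\tau_\e=0$ on $(-\infty,\e]$, $\tau_\e=1$ on $[1-\e,\infty)$ and
$|\tau_\e'|\le(1-3\e)^{-1}$.

The perimeter of $E$ in an open set $G$ is
$$
P(E;G)\coloneqq\sup\Big\{\int_E\DIV\varphi\dd x\colon
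\varphi\in C^1_c(G;\R^m),\ |\varphi|\le1\Big\},
$$
and $P(E)\coloneqq P(E;\R^m)$. We use only the following facts about it, all of
which precede the reduced boundary in \cite[Ch.~5]{EG}.
\begin{enumerate}[(P1)]
	\item Directly from the definition, $P$ is lower semicontinuous under
	$L^1$-convergence, $\sum_iP(E;G_i)\le P(E;G)$ for disjoint open sets
	$G_i\subset G$, and $\|\nabla(\chi_E*\rho_\e)\|_1\le P(E)$ for the standard
	mollifier $\rho_\e$.
	\item The Poincar\'e inequality for $\chi_E$ states that
	$\theta(1-\theta)\,r^{m-1}\le C\,P(E;B_r(x))$, where $\theta=\theta_E(x,r)$.
	\item The coarea formula states that
	$\|\nabla f\|_1=\int_0^1P(\{f>t\})\dd t$ for $f\in C_c^\infty(U;[0,1])$.
\end{enumerate}

\begin{lemma}\label{lem:box}
Let $E$ be measurable, $G$ open, $\delta>0$ and $0<t\le\frac12$. Suppose that
each point $x$ of a set $X$ is the center of a ball $B_r(x)\subset G$ with
$r\le\delta$ and $t\le\theta_E(x,r)\le\frac12$. Then
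$\HH^{m-1}_{10\delta}(X)\le Ct^{-1}P(E;G)$.
\end{lemma}

\begin{proof}
The Vitali covering lemma selects disjoint balls $B_{r_i}(x_i)$ of this kind
such that the balls $B_{5r_i}(x_i)$ cover $X$. By (P2), we have
$r_i^{m-1}\le Ct^{-1}P(E;B_{r_i}(x_i))$. Sum over $i$ and use (P1).
\end{proof}

\begin{lemma}\label{lem:per}
We have $P(U)\le C\,\HH^{m-1}(S)$ and
$\HH^{m-1}(S)\le C\,P(U)+\HH^{m-1}(I)$.
\end{lemma}

Lemma~\ref{lem:per} is proved directly in the appendix. A reader who prefers to
quote Federer's theorem, as the earlier proofs do, may skip the appendix. That
theorem \cite[4.5.6, 4.5.11]{Fe} says that $P(U)=\HH^{m-1}(\p_*U)$ in
$[0,\infty]$, where $\p_*U$ is the set of points at which $U$ has neither
density zero nor density one. The lemma follows because
$\p_*U\subset S\subset\p_*U\cup I$.

\section{The anexometer as a capacity}\label{sec:dual}

\subsection{Definition and surface functional}

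\begin{definition}[\cite{Ru}]
The \emph{anexometer} of $U$, denoted by $\|\chi_U\|_{BF(U)}$ in \cite{Ru}, is
$$
A(U)\coloneqq\sup\{\DIV u(U)\colon u\in\DM(U),\ \|u\|_\infty\le1\}.
$$
A \emph{surface functional} of $U$ is an element $\mu$ of the dual $\BD'(U)$
such that
\begin{equation}\label{eq:gauss}
	-\DIV u(U)=\langle\mu,u\rangle\qquad\forall u\in\DM(U).
\end{equation}
\end{definition}

The field $u(x)=\tanh(x_1)e_1$ has positive, integrable divergence on $U$, so
$A(U)>0$.

\begin{lemma}\label{lem:mu}
A surface functional $\mu$ exists if and only if $A(U)<\infty$. It is then
unique, and $\|\mu\|=A(U)$.
\end{lemma}

\begin{proof}
The left side of \eqref{eq:gauss} is a linear functional of norm $A(U)$ on a
dense subspace of $\BD(U)$.
\end{proof}

\emph{Remark.} The functional $\mu$ lives on the boundary. Indeed, for
$\zeta\in C_c^\infty(\R^m;[0,1])$ and $u\in\DM(U)$, the product rule gives
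$$
\langle\mu,\zeta u\rangle=-\int_U\zeta\dd\DIV u-\int_Uu\cdot\nabla\zeta\dd x.
$$
This is zero if $\supp\zeta\subset U$. If instead $\zeta=1$ near the origin,
then $\langle\mu,\zeta(\cdot/R)u\rangle\to\langle\mu,u\rangle$ as
$R\to\infty$, since $|U|<\infty$. Both statements extend to $u\in\BD(U)$ by
density. In the decomposition of \cite[Lem.~3.2]{Ru}, they say that the
interior part of $\mu$ and its part at infinity vanish, so that only the
boundary part remains.

\subsection{Approximation by cut-off functions}

A \emph{cut-off function} for a nonempty compact set $K\subset U$ is a function
$f\in C_c^\infty(U;[0,1])$ with $f=1$ on $K$. The infimum of $\|\nabla f\|_1$
over all such $f$ is the $1$-capacity of $K$ in $U$, written $\capa(K)$.

\begin{theorem}\label{thm:dual}
We have $A(U)=\sup_K\capa(K)$, where $K$ ranges over the nonempty compact
subsets of $U$.
\end{theorem}

\begin{proof}
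$\le$: if $u\in\DM(U)$, $\|u\|_\infty\le1$, and $f$ is a cut-off function for
$K$, then
$$
\DIV u(U)=-\int_Uu\cdot\nabla f\dd x+\int_U(1-f)\dd\DIV u
\le\|\nabla f\|_1+|\DIV u|(U\setminus K).
$$
Take the infimum over $f$ and let $K$ exhaust $U$.

$\ge$: assume $A(U)<\infty$, and fix $K$ and an integer $n\ge1$. Give
$C(K)\times L^1(U;\R^m)$ the norm $\|(g,v)\|=n\|g\|_{C(K)}+\|v\|_1$, and let
$d$ be the distance from $(1,0)$ to the subspace
$$
Z\coloneqq\{(g|_K,\nabla g)\colon g\in C_c^\infty(U)\}.
$$
By the Hahn--Banach theorem, some functional of norm at most one vanishes on
$Z$ and has the value $d$ at $(1,0)$. It is represented by a finite signed
measure $\nu$ on $K$ and a field $u$ with $\|u\|_\infty\le1$. Its vanishing on
$Z$ means precisely that $\DIV u=\nu$ in $U$. Hence $u\in\DM(U)$ and
$$
d=\nu(K)=\DIV u(U)\le A(U).
$$
Consequently, there are $g_n\in C_c^\infty(U)$ with
$$
n\|1-g_n\|_{C(K)}+\|\nabla g_n\|_1\le A(U)+\tfrac1n.
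$$
For fixed $\e$ and large $n$, we have $g_n\ge1-\e$ on $K$, so
$\tau_\e\circ g_n$ is a cut-off function for $K$. Thus
$\capa(K)\le(1-3\e)^{-1}A(U)$. Let $\e\to0$.
\end{proof}

\begin{corollary}\label{cor:approx}
Let $A(U)<\infty$.
\begin{enumerate}[(a)]
	\item There are $f_n\in C_c^\infty(U;[0,1])$ with
	$\|\nabla f_n\|_1\le A(U)$ such that $f_n\to1$ uniformly on compact subsets
	of $U$ and $\nabla f_n\to\mu$ weakly* in $\BD'(U)$.
	\item There are smooth open sets $V_n\subset\subset U$ with
	$P(V_n)\le(1+\frac1n)A(U)$ and $|U\setminus V_n|\to0$.
\end{enumerate}
\end{corollary}

\begin{proof}
Take increasing nonempty compact sets $K_n\subset U$ whose interiors cover $U$.
Since $A(U)>0$, Theorem~\ref{thm:dual} gives cut-off functions $g_n$ for $K_n$
with $\|\nabla g_n\|_1<(1+\frac1n)A(U)$.

(a) Put $f_n\coloneqq\frac n{n+1}g_n$. Only the weak* convergence needs proof.
For $u\in\DM(U)$, dominated convergence gives
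$$
\int_Uu\cdot\nabla f_n\dd x=-\int_Uf_n\dd\DIV u\to\langle\mu,u\rangle.
$$
The convergence extends to $u\in\BD(U)$ because $\|\nabla f_n\|_1$ is bounded.

(b) By (P3) and Sard's theorem, $g_n$ has a regular value $t\in(0,1)$ for which
$V_n\coloneqq\{g_n>t\}$ satisfies the perimeter bound. This set is smooth, and
$K_n\subset V_n\subset\subset U$.
\end{proof}

\section{Characterization of finite anexometer}\label{sec:main}

\begin{proposition}\label{prop:suff}
For every nonempty compact set $K\subset U$,
$$
\capa(K)\le4P(U)+C\,\HH^{m-1}(S).
$$
\end{proposition}

\begin{proof}
Let $0<2\delta<\dist(K,\p U)$, and cover $S$ by balls $B_i=B_{r_i}(x_i)$ as in
\eqref{eq:cover}. Choose $\eta_i\in C_c^\infty(B_{2r_i}(x_i);[0,1])$ with
$\eta_i=1$ on $B_i$ and $\|\nabla\eta_i\|_1\le Cr_i^{m-1}$. Each $\eta_i$
vanishes on $K$. The set
$$
F\coloneqq\R^m\setminus\Big(U\cup\bigcup\nolimits_iB_i\Big)
$$
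is closed, disjoint from $K$ and contained in $\ext U$.

The mollifications $w_n\coloneqq\chi_U*\rho_{1/n}$ take values in $[0,1]$ and
satisfy $w_n\le C\theta_U(\cdot,\frac1n)$. So each $w_n$ vanishes at infinity,
as $|U|<\infty$, and $w_n\to0$ at every point of $F$. Also, $w_n\to1$ on $K$.
The dual of $C_0(K\cup F)$ consists of finite measures, so dominated
convergence shows that $w_n\to\chi_K$ weakly in $C_0(K\cup F)$. By Mazur's
lemma, a weak limit is a norm limit of finite convex combinations. Hence some
finite convex combination $w$ of the $w_n$ satisfies
$$
w>\tfrac34\text{ on }K,\qquad w<\tfrac14\text{ on }F,\qquad
\|\nabla w\|_1\le P(U),
$$
where the last bound comes from (P1).

The set $\{w\ge\frac14\}\setminus U$ is compact and misses $F$, so finitely
many balls $B_1,\dots,B_N$ cover it. The smooth function
$g\coloneqq w-\eta_1-\dots-\eta_N$ is therefore less than $\frac14$ outside
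$U$. It vanishes at infinity, so $\{g\ge\frac14\}$ is a compact subset of $U$.
Since $g=w>\frac34$ on $K$, the function $\tau_{1/4}\circ g$ is a cut-off
function for $K$. Thus
$$
\capa(K)\le4\|\nabla g\|_1\le4P(U)+C\sum\nolimits_ir_i^{m-1}.
$$
Use \eqref{eq:cover} and let $\delta\to0$.
\end{proof}

\begin{proposition}\label{prop:nec}
Let $M<\infty$. Suppose that for each $\e>0$ there is a measurable set
$V\subset\subset U$ with $|U\setminus V|\le\e$ and $P(V)\le M$. Then
$P(U)\le M$ and $\HH^{m-1}(I)\le CM$.
\end{proposition}

\begin{proof}
The first bound follows from (P1). For the second, write $I$ as the increasing
union of the closed sets
$$
I_j\coloneqq\{x\in\p U\colon\theta_U(x,r)\ge\tfrac12
\text{ for all }r\le\tfrac1j\}.
$$
Given $0<\delta\le\frac1j$, choose $V$ for $\e=\frac14\omega_m\delta^m$. If
$x\in I_j$, then $\theta_V(x,\delta)\ge\frac14$, whereas $\theta_V(x,r)=0$ for
small $r$ because $x\notin\overline V$. Hence $\theta_V(x,r)=\frac14$ for some
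$r\le\delta$, and Lemma~\ref{lem:box} gives
$\HH^{m-1}_{10\delta}(I_j)\le CM$. Let $\delta\to0$ and then $j\to\infty$.
\end{proof}

\begin{theorem}\label{thm:main}
For a nonempty open set $U\subset\R^m$ of finite measure, the following seven
statements are equivalent:
\begin{enumerate}[(i)]
	\item $A(U)<\infty$;
	\item $U$ has a surface functional $\mu$;
	\item $\HH^{m-1}(\p U\setminus\ext U)<\infty$;
	\item Some sequence of smooth sets $V_n\subset\subset U$ satisfies
	$\sup_nP(V_n)<\infty$ and $\chi_{V_n}\to\chi_U$ in $L^1(U)$;
	\item Some net of smooth sets has the properties in (iv);
	\item Some sequence $f_n\in C_c^\infty(U;[0,1])$ with
	$\sup_n\|\nabla f_n\|_1<\infty$ tends to $1$ uniformly on compact subsets
	of $U$;
	\item Some net $f_\alpha\in C_0(U;[0,1])$ with
	$\sup_\alpha\|\nabla f_\alpha\|_1<\infty$ satisfies
	$$
	\int_Uf_\alpha\dd\DIV u\to\DIV u(U)\qquad\forall u\in\DM(U).
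	$$
\end{enumerate}
If they hold, the functions in (vi) and (vii) can be chosen so that their
gradients have $L^1$-norm at most $A(U)$ and converge to $\mu$ weakly* in
$\BD'(U)$.
\end{theorem}

\begin{proof}
(i) $\Leftrightarrow$ (ii) is Lemma~\ref{lem:mu}.

(i) $\Rightarrow$ (iv) is Corollary~\ref{cor:approx}(b), and
(iv) $\Rightarrow$ (v) is trivial. Proposition~\ref{prop:nec} and
Lemma~\ref{lem:per} give (v) $\Rightarrow$ (iii). Lemma~\ref{lem:per},
Proposition~\ref{prop:suff} and Theorem~\ref{thm:dual} give
(iii) $\Rightarrow$ (i).

(i) $\Rightarrow$ (vi) is Corollary~\ref{cor:approx}(a). Any sequence as in
(vi) satisfies (vii) by dominated convergence, so the same corollary also
proves the last assertion.

(vii) $\Rightarrow$ (i): for $\e>0$, the function $(f_\alpha-\e)^+$ has compact
support in $U$, and its gradient is bounded by $|\nabla f_\alpha|$. Mollifying
it and letting $\e\to0$, we see that $f_\alpha$ is a uniform limit of test
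functions $g$ with $\|\nabla g\|_1\le\|\nabla f_\alpha\|_1$. Therefore
$$
\int_Uf_\alpha\dd\DIV u\le\|\nabla f_\alpha\|_1\|u\|_\infty
\qquad\forall u\in\DM(U),
$$
and in the limit $A(U)\le\sup_\alpha\|\nabla f_\alpha\|_1$.
\end{proof}

\emph{Remarks}:
\begin{enumerate}
	\item Theorem~\ref{thm:main} contains all of \cite[Thm.~4.4]{Ru}. There,
	the convergence in (vii) is called weak* convergence in
	$\mathcal M'_{\DIV}(U)$, and our last assertion is built into (vi) and
	(vii).
	\item The proof is quantitative. It yields
	$$
	C^{-1}\HH^{m-1}(S)\le A(U)\le C\,\HH^{m-1}(S).
	$$
	\item The longer arguments of \cite{CLT,GHL,Ru} give further results that
	the theorem does not require and that are not reproved here. These include
	inner approximation of sets that are not open, the sharp coefficient of
	$P(U)$ in \cite[Thm.~1.6]{GHL}, and approximation of general functions of
	bounded fluctuation.
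\end{enumerate}

\appendix

\section{The perimeter of an open set}

We prove Lemma~\ref{lem:per}. For $t>0$, define the Borel sets
$$
S_t\coloneqq\Big\{x\in\p U\colon\limsup_{r\to0}\theta_U(x,r)>t\Big\},\qquad
T\coloneqq S_\kappa,\quad\text{where }
\kappa\coloneqq\frac{\omega_{m-1}}{4\cdot3^m\omega_m}<\frac14.
$$
Then $I\subset T\subset S=\bigcup_kS_{1/k}$. If $m=1$, we regard $\R^0$ as a
point of measure $\omega_0=1$.

Step~1 below is the cylinder argument from the proof of Federer's criterion in
\cite[\S5.11]{EG}. It suffices by itself here, because a ray that leaves an
open set has a first exit point.

\begin{lemma}\label{lem:exit}
For every open set $G\subset\R^m$, we have
$P(U;G)\le C\,\HH^{m-1}(T\cap G)$.
\end{lemma}

\begin{proof}
\emph{Step 1. Let $e$ be a unit vector. For almost every $x\in U$, the ray from
$x$ in direction $e$ either stays in $U$ or first leaves $U$ at a point of
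$T$.}

We may take $e=e_m$. It suffices to treat the points of one cylinder
$D\times(a,b)\subset U$ with $D\subset\R^{m-1}$ a ball, since countably many
such cylinders cover $U$. For $y\in D$, let
$$
h(y)\coloneqq\inf\{s>a\colon(y,s)\notin U\}\in[b,\infty].
$$
The function $h$ is lower semicontinuous because $U$ is open. If $h(y)<\infty$,
the exit point is $p(y)\coloneqq(y,h(y))\in\p U$. If moreover $p(y)\notin T$,
then $y$ lies in one of the Borel sets
$$
N_j\coloneqq\{y\in D\colon h(y)<\infty,\
\theta_U(p(y),r)\le2\kappa\text{ for all }r\le\tfrac1j\}.
$$
So we must show that each $N_j$ is a null set in $\R^{m-1}$.

Suppose that $N_j$ is not. By the Lebesgue density theorem, it fills more than
half of some ball $Q\subset\R^{m-1}$ of radius $r<\min\{b-a,\frac1{3j}\}$. Let
$s\coloneqq\inf_{N_j\cap Q}h\ge b$, and pick $y\in N_j\cap Q$ with $h(y)<s+r$.
Then
$$
(N_j\cap Q)\times(s-r,s)\subset U\cap B_{3r}(p(y)),
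$$
because the horizontal and vertical distances to $p(y)$ are both less than
$2r$. The set on the left has measure greater than
$\frac12\omega_{m-1}r^m=2\kappa\,\omega_m(3r)^m$. This contradicts $y\in N_j$.

\emph{Step 2.} Let $\varphi\in C^1_c(G)$ with $|\varphi|\le1$, let $e$ be a
unit vector, and let $0<t<\dist(\supp\varphi,\R^m\setminus G)$. Then
\begin{equation}\label{eq:shift}
	\int_U\big(\varphi(x-te)-\varphi(x)\big)\dd x
	=\int_{\R^m}\varphi(x)\big(\chi_U(x+te)-\chi_U(x)\big)\dd x.
\end{equation}
Where the integrand on the right is nonzero, the segment $[x,x+te]$ lies in $G$
and has exactly one endpoint in $U$. By Step~1 for $e$ and $-e$, the segment
meets $T\cap G$ for almost every such $x$. Cover $T\cap G$ as in
\eqref{eq:cover} with $\delta<t$. The points $x$ whose segment meets the $i$-th
ball form a set of measure at most $Ctr_i^{m-1}$. Summing over $i$ and letting
$\delta\to0$, we bound the modulus of \eqref{eq:shift} by
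$Ct\,\HH^{m-1}(T\cap G)$. Divide by $t$ and let $t\to0$ to get
$$
\Big|\int_U\p_e\varphi\dd x\Big|\le C\,\HH^{m-1}(T\cap G).
$$
Apply this to each component of a test field.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:per}]
The first inequality follows from Lemma~\ref{lem:exit} with $G=\R^m$.

For the second, let $0<t\le\frac12$ and $x\in S_t\setminus I$. There are
arbitrarily small radii with $\theta_U(x,r)>t$, and arbitrarily small radii
with $\theta_U(x,r)<\frac12$. By continuity, there are arbitrarily small radii
with $t\le\theta_U(x,r)\le\frac12$. So Lemma~\ref{lem:box} yields, for every
open set $G$,
\begin{equation}\label{eq:St}
	\HH^{m-1}\big((S_t\setminus I)\cap G\big)\le Ct^{-1}P(U;G).
\end{equation}
Taking $t=\kappa$ and $G=\R^m$, we find
$\HH^{m-1}(T)\le C\,P(U)+\HH^{m-1}(I)$. We may assume that the right side is
finite, and it remains to prove $\HH^{m-1}(S\setminus T)=0$.

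Let $\e>0$. Finite Borel measures are inner regular, so there is a closed set
$F\subset T$ with $\HH^{m-1}(T\setminus F)<\e$. Put
$G\coloneqq\R^m\setminus F$. Since $I\cup F\subset T$, we have
$S_t\setminus T\subset(S_t\setminus I)\cap G$. Hence \eqref{eq:St} and
Lemma~\ref{lem:exit} give
$$
\HH^{m-1}(S_t\setminus T)\le Ct^{-1}P(U;G)\le Ct^{-1}\e.
$$
Let $\e\to0$ and take the union over $t=\frac12,\frac13,\dots$
\end{proof}

\end{document}
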